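\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Y}{\mathcal{Y}_m}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Exponential attractors by counting]{Exponential attractors for the
nonlocal Cahn-Hilliard equation by a counting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gal and Grasselli that the nonlocal
Cahn-Hilliard equation with constant mobility and regular potential has an
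exponential attractor, with attraction and finite dimension in a H\"older
norm. The attractor is obtained from the estimate that proves uniqueness, by
counting finitely many solutions at one suitably chosen time. This requires
no space of trajectories, no Aubin-Lions lemma and no pointwise bound.
Boundedness of the order parameter is needed only to pass to the H\"older
norm, and we derive it from one truncation inequality, without iteration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Phase separation in a binary mixture at constant temperature is
classically described by the Cahn-Hilliard equation \cite{CH}. This is the
conservation law $\partial_t\varphi=\Delta\mu$ for an order parameter
$\varphi$, where $\mu=-\Delta\varphi+F'(\varphi)$ and $F$ is a double well
such as $(s^2-1)^2$. The particle models of Giacomin and Lebowitz \cite{GL}
lead instead to a free energy with a long-range interaction,
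\begin{equation}\label{energy}
\E(\varphi)=\frac14\int_\Omega\int_\Omega
J(x-y)\bigl(\varphi(x)-\varphi(y)\bigr)^2\,dx\,dy+\int_\Omega F(\varphi)\,dx .
\end{equation}
For constant mobility, the corresponding problem in a bounded Lipschitz domain
$\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, reads
\begin{equation}\label{P}
\begin{cases}
\partial_t\varphi=\Delta\mu,\quad \mu=a\varphi-J*\varphi+F'(\varphi)
 &\text{in }\Omega\times(0,\infty),\\
\partial_{\mathbf n}\mu=0&\text{on }\partial\Omega\times(0,\infty),\\
\varphi(0)=\varphi_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $(J*\varphi)(x)=\int_\Omega J(x-y)\varphi(y)\,dy$ and $a=J*1$.

Bates and Han \cite{BH} studied well-posedness and absorbing sets for
\eqref{P}. Weak solutions were constructed in \cite{CFG} and the global
attractor in \cite{FG}. The main theorem of Gal and Grasselli
\cite[Theorem 2.8]{GG} provides an exponential attractor, and so shows that
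the global attractor has finite dimension. Results of this kind have since
been proved for related models (see, e.g., \cite{IM,LW}).

The proof in \cite{GG} begins with an Alikakos-Moser iteration on approximate
solutions. The resulting $L^\infty$ bound leads to $H^1$ and H\"older bounds,
and it makes $F'$ Lipschitz along the flow. One can then estimate the time
derivative of the difference of two solutions, obtain compactness in a space
of trajectories from the Aubin-Lions lemma, and apply an abstract theorem of
Efendiev and Zelik \cite{EZ}. Such a bound on time derivatives is a standard
requirement of the method of short trajectories \cite{MP}. When the
nonlinearity is merely monotone it calls for additional work, as in the recent
paper \cite{PPZ}.

Our observation is that this bound can be omitted. The uniqueness estimate
says that solutions which start $r$-close in $(H^1)'$ are $O(r)$-close in
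$L^2$ on average in time. Hence, given finitely many of them, there is
\emph{one} time at which half of them lie in an $L^2$-ball of radius $O(r)$.
If they are well separated in $(H^1)'$ at time $1$, the same estimate shows
that they were already separated at that earlier time. The compactness of
$L^2\subset(H^1)'$ then bounds their number. We have not seen this argument
(Lemma \ref{count}) elsewhere.

It also allows us to reverse the order of the estimates. The $H^1$ bound comes
first, from the uniqueness estimate applied to time translates, and the
attractor is built at once. The $L^\infty$ bound comes last. At that point the
nonlocal term is a known function in $L^6$, and one truncation of the weak
solution itself is enough. Apart from textbook facts, we use two results
without proof: the well-posedness theorem which defines the semigroup, and the
De Giorgi-Nash estimate for bounded solutions of linear equations. The proof in
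\cite{GG} uses the first and a quasilinear version of the second. Here the
second plays no part in the construction of the attractor.

The remaining ingredients have known sources. The uniqueness estimate and the
weak metric attached to it are those of \cite{FG,GG}. Difference quotients in
time were used for this equation in \cite{GGG}. Counting separated sets is
common in attractor theory \cite{CL}, and the passage from coverings to an
exponential attractor follows \cite{EFNT,Pr,CS}. The truncation is that of
De Giorgi and Stampacchia \cite{St}, in the differential form of
\cite[Chapter II]{LU}; iterated truncations were applied to \eqref{P} with
singular $F$ in \cite{Po,Gi}. All these steps are proved below.

Section 2.1 fixes the setting, and Section 2.2 contains the theorem and its
proof. In Section 2.3 we add that the attraction also holds in $H^1$. The
viscous and degenerate models of \cite{GG}, and convergence to equilibrium,
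are not discussed.

\section{The equation with constant mobility and regular potential}

\subsection{Preliminaries}

We write $H=L^2(\Omega)$, with norm $\|\cdot\|$ and scalar product
$(\cdot,\cdot)$, and $V=H^1(\Omega)$. The mean of $f\in V'$ is
$\avg f=|\Omega|^{-1}\langle f,1\rangle$. Let $\mathcal Nf\in V$ be the
solution with zero mean of
\begin{equation}\label{N}
(\nabla\mathcal Nf,\nabla v)=\langle f-\avg f,v\rangle,\qquad\forall v\in V,
\end{equation}
and put
\[
\|f\|_*=\|\nabla\mathcal Nf\|,\qquad
\rho(u,v)=\bigl(\|u-v\|_*^2+|\avg{u-v}|\bigr)^{1/2}.
\]
The seminorm $\|\cdot\|_*$ vanishes on constants, and $\rho$ is a metric which
induces the topology of $V'$. In particular, closed balls of $H$ are
$\rho$-compact. Choosing $v=f$ in \eqref{N} gives
\begin{equation}\label{interp}
\|f\|^2\le\|f\|_*\|\nabla f\|+|\Omega|\avg f^2,\qquad\forall f\in V.
\end{equation}

We work throughout under the hypotheses of \cite{GG}. With
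$a_0=\inf_\Omega a$, and with inequalities in $s$ required on all of
$\mathbb R$, they are:
\begin{enumerate}
\item[(H1)] $J\in W^{1,1}(\mathbb R^d)$ is even and $a\ge0$;
\item[(H2)] $F\in C^{2,1}_{\mathrm{loc}}(\mathbb R)$ and
$F''(s)+a_0\ge c_0>0$;
\item[(H3)] $F(s)\ge c_1s^2-c_2$, where $c_1>\frac12\|J\|_{L^1}$;
\item[(H4)] $|F'(s)|^p\le c_3|F(s)|+c_4$, where $p\in(1,2]$;
\item[(H5)] $F''(s)+a_0\ge c_5|s|^{2q}-c_6$, where $c_5>0$ and $q>0$.
\end{enumerate}
As in \cite{GG}, we take $q\ge\frac12$ and $p>\frac65$ when $d=3$. These
restrictions enter only through Theorem \ref{well} below. For a fixed $m\ge0$,
the phase space is
\[
\Y=\{\psi\in H:\ F(\psi)\in L^1(\Omega),\ |\avg\psi|\le m\},
\]
with the distance
$\|\psi_1-\psi_2\|+|\int_\Omega (F(\psi_1)-F(\psi_2))\,dx|^{1/2}$. The
dynamical system is defined by the following result of
\cite[Corollary 1 and Proposition 5]{FG} (see also \cite{CFG}).

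\begin{theorem}\label{well}
For each $\varphi_0\in\Y$, problem \eqref{P} has a unique global weak
solution. For all $T>0$ it satisfies
\[
\varphi\in C([0,T];H)\cap L^2(0,T;V)\cap H^1(0,T;V'),\qquad
\mu\in L^2(0,T;V),
\]
as well as $F(\varphi)\in L^\infty(0,T;L^1(\Omega))$ and
\begin{equation}\label{weak}
\langle\partial_t\varphi,v\rangle+(\nabla\mu,\nabla v)=0,
\qquad\forall v\in V,\ \text{for a.e. }t>0.
\end{equation}
The mean $\avg{\varphi(t)}$ is constant, and
\begin{equation}\label{identity}
\E(\varphi(t))+\int_0^t\|\nabla\mu\|^2\,ds=\E(\varphi_0),\qquad\forall t\ge0.
\end{equation}
\end{theorem}

Thus $S(t)\varphi_0=\varphi(t)$ is a semigroup on $\Y$, and the sets $S(t)\Y$
decrease as $t$ grows. By a solution we always mean one with datum in $\Y$.
The constants $c,C>0$ depend only on $\Omega,J,F,m$ and on their subscripts.

We collect some direct consequences of these definitions. By Young's
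inequality, $J*{}$ is bounded from $L^r(\Omega)$ to $W^{1,r}(\Omega)$ for
$1\le r\le\infty$. In particular $a\in W^{1,\infty}(\Omega)$, and the double
integral in \eqref{energy} is a continuous quadratic form on $H$. Moreover,
(H5) gives $F(s)\ge c|s|^{2+2q}-C$, and then (H4) gives $|F'|\le C(F+C)$.
Hence
\begin{equation}\label{coercive}
\E(\psi)\ge c\bigl(\|\psi\|^{2+2q}+\|F'(\psi)\|_{L^1}\bigr)-C,
\qquad\forall\psi\in\Y .
\end{equation}
At almost every time $\varphi$ and $\mu$ belong to $V$, and the chain rule
along almost every line yields
\begin{equation}\label{flux}
\nabla\mu=b\nabla\varphi+g,\qquad b:=a+F''(\varphi)\ge c_0,\qquad
g:=\varphi\nabla a-\nabla J*\varphi,
\end{equation}
where $\|g\|_{L^r}\le C\|\varphi\|_{L^r}$ for $1\le r\le\infty$. Finally,
\eqref{weak} says that $\mathcal N\partial_t\varphi=\avg\mu-\mu$. Therefore
\begin{equation}\label{dual}
\|\partial_t\varphi\|_*=\|\nabla\mu\|,\qquad
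\frac12\frac{d}{dt}\|\varphi\|_*^2=-(\mu,\varphi-\avg\varphi),
\end{equation}
and the same holds for the differences $\varphi_1-\varphi_2$ and $\mu_1-\mu_2$
of two solutions.

The second result we quote is the linear De Giorgi-Nash estimate.

\begin{theorem}\label{nash}
Let $I=(t-\sigma,t)$ and let $b,g$ be measurable on $\Omega\times I$. Suppose
that $u\in L^2(I;V)\cap H^1(I;V')$ satisfies
\[
\langle\partial_tu,v\rangle+(b\nabla u+g,\nabla v)=0,\qquad\forall v\in V,\
\text{a.e. in }I,
\]
and that $\Lambda^{-1}\le b\le\Lambda$ and $|u|+|g|\le\Lambda$ almost
everywhere. Then $\|u(t)\|_{C^\beta(\overline\Omega)}\le K$, where
$\beta\in(0,1)$ and $K$ depend only on $\Omega,\sigma,\Lambda$.
\end{theorem}

The interior estimate, for bounded measurable elliptic matrices, is
\cite[Chapter III, Theorem 10.1]{LSU}. It covers the boundary in the usual
way. Where $\Omega=\{x_d>\gamma(x')\}$, the map
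$x\mapsto(x',x_d-\gamma(x'))$ is bi-Lipschitz with Jacobian one, and the even
reflection of the transformed solution solves an equation of the same class
across $\{x_d=0\}$.

\subsection{Exponential attractors}

Below, $\dist$ is the Hausdorff semidistance. The fractal dimension $\dim_F$
of a set is $\limsup_{\varepsilon\to0}\log n_\varepsilon/\log(1/\varepsilon)$,
where $n_\varepsilon$ is the least number of sets of diameter at most
$\varepsilon$ which cover it. We shall prove

\begin{theorem}[Gal-Grasselli]\label{main}
For every $m\ge0$ there is a compact set $\M\subset\Y$ with the following
properties. Given $\tau>0$, there is $\alpha\in(0,1)$ such that $\M$ is
bounded in $V\cap C^\alpha(\overline\Omega)$ and:
\begin{enumerate}
\item[(i)] $S(t)\M\subset\M$ for all $t\ge0$;
\item[(ii)] for every $\nu\in(0,1)$ there is $\kappa>0$ such that
\[
\dist_{C^\alpha(\overline\Omega)\cap H^{1-\nu}(\Omega)}(S(t)\Y,\M)
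\le C_{\tau,\nu}\,e^{-\kappa t},\qquad\forall t\ge\tau;
\]
\item[(iii)] $\dim_F(\M,C^\alpha(\overline\Omega))<\infty$.
\end{enumerate}
\end{theorem}

The global attractor $\mathcal A$ of \cite{FG} satisfies
$\mathcal A=S(t)\mathcal A\subset S(t)\Y$ for all $t$, so $\mathcal A\subset\M$
by (ii). This gives

\begin{corollary}
The set $\mathcal A$ is bounded in $V\cap C^\alpha(\overline\Omega)$, and
$\dim_F(\mathcal A,C^\alpha(\overline\Omega))$ is finite.
\end{corollary}

\begin{remark}
In \cite{GG}, property (ii) is written for $t\ge0$. An initial layer has to be
excluded, because $\Y$ contains discontinuous functions and the left-hand side
is infinite at $t=0$. Nor can the constant stay bounded as $\tau\to0$, since
$\Y$ is unbounded in $H$ and solutions are continuous in $H$. Note that (ii)
is uniform on the whole phase space. The dependence of the constants on $\nu$,
which comes from interpolation here as in \cite{GG}, is removed in Section 2.3.
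\end{remark}

We start with the estimate behind uniqueness.

\begin{lemma}\label{difference}
For every $E$ there is $L\ge1$ such that any two solutions with
$\E(\varphi_i(0))\le E$ satisfy, for $0\le s\le t\le s+1$,
\begin{equation}\label{diff}
\rho(\varphi_1(t),\varphi_2(t))^2+\int_s^t\|\varphi_1-\varphi_2\|^2\,dt'
\le L^2\rho(\varphi_1(s),\varphi_2(s))^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\varphi_1-\varphi_2$ and $f=aw+F'(\varphi_1)-F'(\varphi_2)$, so that
$\mu_1-\mu_2=f-J*w$. We have $(f,w)\ge c_0\|w\|^2$ by (H2), and
$\|f\|_{L^1}\le C_E$ by \eqref{identity} and \eqref{coercive}. Since $\avg w$
is constant, \eqref{dual} and \eqref{N} give
\begin{align*}
\frac12\frac{d}{dt}\rho(\varphi_1,\varphi_2)^2+c_0\|w\|^2
&\le(f,\avg w)+(\nabla J*w,\nabla\mathcal Nw)\\
&\le C_E|\avg w|+C\|w\|\,\|w\|_*\\
&\le\frac{c_0}2\|w\|^2+C_E\,\rho(\varphi_1,\varphi_2)^2 .
\end{align*}
Gronwall's lemma concludes the proof.
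\end{proof}

Next come bounds which do not depend on the initial datum.

\begin{lemma}\label{bounds}
Let $\tau\in(0,1]$. Every solution satisfies, for $t\ge\tau$ and $h>0$,
\begin{equation}\label{univ}
\E(\varphi(t))\le C_\tau,\qquad
\rho(\varphi(t+h),\varphi(t))\le C_\tau h,\qquad
\|\varphi(t)\|_V\le C_\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\avg\varphi$ and $\sigma=\tau/3$. As $F''$ is bounded below, we have
$F'(s)(s-M)\ge F(s)-F(M)-C(s-M)^2$. Together with \eqref{coercive}, this gives
\[
(\mu,\varphi-M)\ge\E(\varphi)-C(1+\|\varphi\|^2)\ge\tfrac12\E(\varphi)-C .
\]
Put $y=\|\varphi\|_*^2\le C\|\varphi\|^2$. By \eqref{dual} and
\eqref{coercive},
\[
y'+\E(\varphi)\le C,\qquad\text{hence}\qquad y'+cy^{1+q}\le C .
\]
For large $K$, the function $K(1+t^{-1/q})$ is a supersolution of the second
inequality which is infinite at $t=0$. So $y(\sigma)\le C_\tau$. We integrate
the first inequality over $(\sigma,2\sigma)$. Since the energy does not
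increase, we obtain $\sigma\E(\varphi(2\sigma))\le y(\sigma)+C\sigma$. This
proves the first bound for all $t\ge2\sigma$. By \eqref{identity},
\eqref{coercive} and \eqref{dual}, it also gives
$\int_{2\sigma}^\infty\|\partial_t\varphi\|_*^2\,dt\le C_\tau$.

Now apply Lemma \ref{difference}, from time $2\sigma$ on, to $\varphi$ and
$\varphi(\cdot+h)$, which have the same mean. For $t\ge\tau$, averaging
\eqref{diff} over $s\in(t-\sigma,t)$ yields
\[
\rho(\varphi(t+h),\varphi(t))^2
\le C_\tau\int_{t-\sigma}^t\|\varphi(s+h)-\varphi(s)\|_*^2\,ds
\le C_\tau h^2\int_{2\sigma}^\infty\|\partial_t\varphi\|_*^2\,ds .
\]
This is the second bound. It implies
$\|\nabla\mu\|=\|\partial_t\varphi\|_*\le C_\tau$, and so, by \eqref{flux},
\[
c_0\|\nabla\varphi\|\le\|\nabla\mu\|+\|g\|\le C_\tau
\]
for almost every $t\ge\tau$. Continuity in $H$ and weak lower semicontinuity
extend the third bound to every $t\ge\tau$.
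\end{proof}

Set $\B=S(1)\Y$. This set is semi-invariant and bounded in $V$, and the energy
is bounded on it by some $E$. Let $L$ be the corresponding constant in
\eqref{diff}. The main step is the following lemma. In it and in the
proposition after it, diameters refer to $\rho$.

\begin{lemma}\label{count}
There is an integer $N$ such that, for every $r>0$ and every $X\subset\B$ of
diameter at most $r$, the set $S(1)X$ is a union of at most $N$ sets of
diameter at most $r/2$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_n$ be solutions starting in $X$ such that
\[
\rho(\varphi_i(1),\varphi_j(1))>r/4,\qquad i\ne j .
\]
It suffices to bound $n$ independently of $r$ and $X$. Indeed, if $n$ is
maximal, the closed balls of radius $r/4$ about the points $\varphi_i(1)$
cover $S(1)X$.

Put $w_i=\varphi_i-\varphi_1$. By \eqref{diff},
$\int_0^1\sum_i\|w_i\|^2\,dt\le nL^2r^2$. So there is a time $s\in[0,1]$ at
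which $\sum_i\|w_i(s)\|^2\le nL^2r^2$, and then
\begin{equation}\label{good}
\|w_i(s)\|\le2Lr\quad\text{for at least $n/2$ indices $i$.}
\end{equation}
On the other hand, \eqref{diff} on $[s,1]$ shows that
$\rho(w_i(s),w_j(s))>r/(4L)$ for $i\ne j$. We remove $r$ by setting
\[
z_i=r^{-1}\bigl(w_i(s)-\avg{w_i}\bigr)+r^{-2}\avg{w_i},
\]
which divides all $\rho$-distances by $r$. Since $|\avg{w_i}|\le r^2$, the
indices in \eqref{good} satisfy
\[
\|z_i\|\le2L+|\Omega|^{1/2},\qquad\rho(z_i,z_j)>\frac1{4L}\quad(i\ne j).
\]
A closed ball of $H$ is $\rho$-compact. Hence the number of such points, and
with it $n/2$, is bounded in terms of $L$ and $\Omega$ only.
\end{proof}

This already produces the attractor in the weak metric.

\begin{proposition}\label{weakattr}
There is a semi-invariant, $\rho$-compact set $\M\subset\Y$, contained in the
$H$-closure of $\B$, such that
\begin{equation}\label{weakest}
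\dim_F(\M,\rho)\le1+\log_2N,\qquad
\dist_\rho(S(t)\Y,\M)\le C2^{-t},\quad\forall t\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $R>0$ bound the diameter of $\B$. By Lemma \ref{count} and induction,
$S(n)\B$ is a union of at most $N^n$ nonempty sets of diameter at most
$R2^{-n}$. Let $Z_n$ consist of one point from each of them, and define
\[
\M_0=\bigcup_{n\ge0}\ \bigcup_{t\ge0}S(t)Z_n\subset\B .
\]
As $\B$ is bounded in $V$, the closures of $\M_0$ in $H$ and for $\rho$ are
one and the same compact set $\M$. By Fatou's lemma, $\M\subset\Y$ and
$\E\le E$ on $\M$. Thus $S(t)$ is $\rho$-continuous on $\M$ by \eqref{diff},
and $\M$ inherits semi-invariance from $\M_0$. For $t\ge n+1$, every point of
$S(t)\Y\subset S(n)\B$ is within $R2^{-n}$ of $Z_n$. This proves the
attraction.

To estimate the dimension, fix $n\ge1$. A point $S(t)\psi$ with $\psi\in Z_k$
belongs to $S(n)\B$ whenever $t+k\ge n$. All other points of $\M_0$ lie on the
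arcs $\{S(t)\psi:0\le t\le n\}$ with $\psi\in Z_0\cup\dots\cup Z_{n-1}$. There
are at most $nN^n$ arcs, and by \eqref{univ} each splits into $n2^n$ pieces of
diameter at most $C2^{-n}$. Taking closures, we cover $\M$ by at most
$N^n+n^2(2N)^n$ sets of diameter at most $C2^{-n}$, as required.
\end{proof}

No pointwise information has been used so far. We need it only to strengthen
the metric.

\begin{lemma}\label{holder}
For every $\tau\in(0,1]$ there is $\beta\in(0,1)$ such that $S(\tau)\Y$ is
bounded in $C^\beta(\overline\Omega)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a solution, $\sigma=\tau/3$ and
$Q=\Omega\times(\sigma,\tau)$. By Lemma \ref{bounds} and the embedding
$V\subset L^6(\Omega)$, both $\varphi$ and $g$ are bounded by $C_\tau$ in
$L^6(Q)$. The function $u=(t-\sigma)\varphi$ vanishes at $t=\sigma$ and solves
\[
\langle\partial_tu,v\rangle+(b\nabla u+(t-\sigma)g,\nabla v)=(\varphi,v),
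\qquad\forall v\in V .
\]
For $k\ge0$, let $u_k=(u-k)^+\in L^2(\sigma,\tau;V)$ and
$A_k=\{u>k\}\subset Q$. We take $v=u_k$ and use $b\ge c_0$ and
$u_k\le|\varphi|$. The inequalities of Young and H\"older give
\[
\sup_{[\sigma,\tau]}\|u_k\|^2+\int_\sigma^\tau\|\nabla u_k\|^2\,dt
\le C\iint_{A_k}(|g|^2+\varphi^2)\,dx\,dt\le C_\tau|A_k|^{2/3}.
\]
Since $\int_\Omega|v|^{10/3}\,dx\le\|v\|^{4/3}\|v\|_{L^6}^2\le
C\|v\|^{4/3}\|v\|_V^2$, it follows that
$\|u_k\|_{L^{10/3}(Q)}\le C_\tau|A_k|^{1/3}$. Therefore
\[
Y(k):=\iint_Qu_k\,dx\,dt\le\|u_k\|_{L^{10/3}(Q)}|A_k|^{7/10}
\le C_\tau|A_k|^{31/30}.
\]
But $Y(k)=\int_k^\infty|A_l|\,dl$, so $Y'(k)=-|A_k|$ almost everywhere. Thus
$(Y^{1/31})'\le-c_\tau$ as long as $Y>0$. Since $Y(0)\le C_\tau$, the function
$Y$ vanishes at some $k\le C_\tau$, which means that $u\le C_\tau$ in $Q$. The
same argument applies to $-u$.

Consequently $\varphi$, and with it $b$ and $g$, is bounded by $C_\tau$ on
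$\Omega\times(2\sigma,\tau)$. In view of \eqref{weak} and \eqref{flux},
Theorem \ref{nash} bounds $\varphi(\tau)$ in $C^\beta(\overline\Omega)$,
with an exponent and a constant independent of the solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\M$ from Proposition \ref{weakattr}, so that (i) holds. We may assume
$\tau\le1$. The $H$-closure $\mathcal K$ of $S(\tau)\Y$ contains $\M$ and all
the sets $S(t)\Y$ with $t\ge\tau$. By Lemmas \ref{bounds} and \ref{holder}, it
is bounded in $V\cap C^\beta(\overline\Omega)$. Let $\alpha=\beta/2$ and
$\theta=\beta/(2\beta+d)$. On a Lipschitz domain one has the interpolation
inequalities
\begin{gather*}
\|w\|_{L^\infty}\le C_\beta\|w\|^{2\theta}\|w\|_{C^\beta}^{1-2\theta},\qquad
\|w\|_{C^\alpha}\le C\|w\|_{L^\infty}^{1/2}\|w\|_{C^\beta}^{1/2},\\
\|w\|_{H^{1-\nu}}\le C_\nu\|w\|^\nu\|w\|_V^{1-\nu}.
\end{gather*}
For $u,v\in\mathcal K$, \eqref{interp} gives $\|u-v\|^2\le C_\tau\rho(u,v)$.
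Hence
\begin{equation}\label{upgrade}
\|u-v\|_{C^\alpha}\le C_\tau\rho(u,v)^{\theta/2},\qquad
\|u-v\|_{H^{1-\nu}}\le C_{\tau,\nu}\rho(u,v)^{\nu/2}.
\end{equation}
So $\M$ is compact in $C^\alpha(\overline\Omega)$, and therefore in $\Y$.
Combining \eqref{upgrade} with \eqref{weakest}, we obtain (iii) with the bound
$2(1+\log_2N)/\theta$, and (ii) for $t\ge1$. For $\tau\le t\le1$, (ii) follows
from the boundedness of $\mathcal K$.
\end{proof}

\subsection{Attraction in \texorpdfstring{$V$}{V}}

One more energy estimate shows that the same set $\M$ attracts in the endpoint
norm. In particular, the rate $\kappa$ can be chosen independently of $\nu$.

\begin{proposition}
Theorem \ref{main}\,{\rm(ii)} holds with $V$ in place of $H^{1-\nu}(\Omega)$.
\end{proposition}

\begin{proof}
Let $\varphi_1,\varphi_2$ start in $\B\cup\M$, and let $b_i,g_i$ be as in
\eqref{flux}. On the time interval $[1,2]$ these solutions are bounded in
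$V\cap L^\infty(\Omega)$. By \eqref{diff} and \eqref{univ},
$\int_1^2\|\varphi_i(t+h)-\varphi_i(t)\|^2\,dt\le Ch^2$, so
$\partial_t\varphi_i$ is bounded in $L^2(1,2;H)$.

Put $w=\varphi_1-\varphi_2$, $\eta=\mu_1-\mu_2$ and
$\delta=\sup_{[1,2]}\|w\|_{L^\infty}\le C$. Then
$|\eta|+|b_1-b_2|+|g_1-g_2|\le C\delta$. The Neumann Laplacian
$\Delta\eta=\partial_tw$ and the derivative
\[
\partial_t\eta=b_1\partial_tw-J*\partial_tw+(b_1-b_2)\partial_t\varphi_2
\]
both belong to $L^2(1,2;H)$. By \eqref{weak},
$(J*\partial_tw,\partial_tw)=-(\nabla J*\partial_tw,\nabla\eta)$. Using
$b_1\ge c_0$ and Young's inequality, we find
\[
\frac12\frac{d}{dt}\|\nabla\eta\|^2=-(\partial_t\eta,\partial_tw)
\le C\|\nabla\eta\|^2+C\delta^2\|\partial_t\varphi_2\|^2 .
\]
Also $\int_1^2\|\nabla\eta\|^2\,dt=-\int_1^2(\partial_tw,\eta)\,dt\le C\delta$,
so the uniform Gronwall lemma gives $\|\nabla\eta(2)\|^2\le C\delta$. Since
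$b_1\nabla w=\nabla\eta-(g_1-g_2)-(b_1-b_2)\nabla\varphi_2$, we conclude from
\eqref{upgrade} (with $\tau=1$) and \eqref{diff} that
\[
\|w(2)\|_V\le C\delta^{1/2}\le C\rho(\varphi_1(0),\varphi_2(0))^{\theta/4}.
\]
As $S(2)\M\subset\M$, \eqref{weakest} now yields
$\dist_V(S(t)\Y,\M)\le C2^{-\theta t/4}$ for $t\ge3$. The range
$\tau\le t\le3$ is covered by \eqref{univ}.
\end{proof}

\end{document}
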